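\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\LL{\mathsf{LL}}
\newcommand\MULL{\mu\mathsf{LL}}
\newcommand\Coh{\mathbf{Coh}}
\newcommand\CohT{\mathbf{CohT}}
\newcommand\Cl{\mathsf{Cl}}
\newcommand\Id{\mathsf{Id}}
\newcommand\rec{\mathsf{rec}}
\newcommand\dig{\mathsf{dig}}
\newcommand\m{\mathsf m}
\newcommand\T{\mathsf T}
\newcommand\bF{\mathbb F}
\newcommand\bX{\mathbb X}
\newcommand\cA{\mathcal A}
\newcommand\cT{\mathcal T}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\at[1]{\langle #1\rangle}

\title{On the coherence semantics of Linear Logic\\
with fixed points: a proof without strengths}
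\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehrhard and Jafar-Rahmani proved that coherence spaces with totality
are a model of Linear Logic with least and greatest fixed points.
We give a simpler proof. It rests on the observation that a functor on
coherence spaces which is monotone on morphisms automatically
preserves their compatible intersections. The exponential context of
Park's rule can therefore be treated one clique at a time, and the
model needs neither strong functors nor categories of comodules.
We then recover the original statement, for arbitrary strengths.
\end{abstract}

\section{Introduction}

Linear Logic ($\LL$)~\cite{Gir87} becomes a programming language with
inductive and coinductive data when least and greatest fixed points of
formulas are added to it. The proof theory of such an extension was
developed by Baelde~\cite{Bae12}. We consider the version with
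exponentials, $\MULL$. Its central rule is Park's rule, which expresses
iteration and may depend on a context $\wn\Gamma$ of reusable
hypotheses.

Ehrhard and Jafar-Rahmani~\cite{EJ19} showed that the category $\CohT$
of coherence spaces with totality is a model of $\MULL$. Their result
has two halves. First, variable types over $\CohT$ have initial
algebras and final coalgebras, which share their underlying coherence
space and are again variable types~\cite[\S4.2.2]{EJ19}. Second, every
proof denotes a total clique, and cut elimination does not change this
clique~\cite[\S5.3]{EJ19}. We reprove both halves, as
Theorems~\ref{th:fix} and~\ref{th:sound}.

Much of the original construction is there to deal with $\wn\Gamma$.
To carry this context through a formula, each functor is given a
\emph{strength}. One has to build strengths for connectives, composites,
duals and fixed points, check their coherence diagrams and prove them
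total. One then lifts the functors to categories of free comodules,
where the action of formulas on proofs is interpreted.

On coherence spaces none of this structure has to be supplied. A linear
map factors through its own graph, and this turns its submaps into
partial identities. For partial identities, intersection is
composition, which every functor preserves. It follows that monotone
functors preserve compatible intersections (Lemma~\ref{lem:stable}),
and then that iteration is a stable operation. Now a proof with context
$\wn\Gamma$ denotes a stable family of morphisms without context, so we
may simply iterate each member of the family. Soundness of the main
cut elimination step comes down to the equation $h=\alpha\,\bF(h)$
which defines iteration.

\paragraph{Contents.}
Section~\ref{sec:coh} proves the stability lemma and constructs fixed
points of coherence spaces. Section~\ref{sec:tot} adds totality.
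Section~\ref{sec:mull} interprets $\MULL$ and proves soundness. The
model is then complete, and no strength has been used.
Section~\ref{sec:str} makes the link with the formulation
of~\cite{EJ19}: it shows that the interpretation is the same, and
extends Theorem~\ref{th:fix} to functors carrying any strength allowed
there. No result of~\cite{EJ19} is used. We rely on two classical facts
about coherence spaces, stated in Section~\ref{sec:LL}, and on the
Knaster--Tarski theorem.

\paragraph{Related work.}
The model, the proof system and the plan of solving the fixed point
equation before adding totality all come from~\cite{EJ19}. Strong
functors play the same role in Clairambault's game
model~\cite{Cla13}, and in the sequel~\cite{EJ21}, which gives a
general categorical semantics and a relational model.

The totality step, a transfinite induction in~\cite{EJ19}, has since
been shortened by general lifting theorems, due to Fiore, Galal and
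Jafarrahmani~\cite{FGJ23} and to Santocanale, de~Lacroix and
Chichery~\cite{SLC23}, in the line of Hermida and Jacobs~\cite{HJ98}.
The inverse image argument in Theorem~\ref{th:fix} is theirs, and we
claim nothing new for it. Existence and uniqueness in
Lemma~\ref{lem:rec} are the usual argument of domain
theory~\cite{SP82,Pit96}, and stability of least fixed points goes back
to Berry~\cite{Ber78}. The $\LL$ structure of $\CohT$ is an instance of
the orthogonality construction of Hyland and Schalk~\cite{HS03}.

Our contribution is Lemma~\ref{lem:stable}, which we have not found in
the literature, and the resulting removal of strengths from the
construction and from the soundness proof. The lemma is reminiscent of
Trnkov\'a's theorem that set functors preserve nonempty binary
intersections~\cite{Trn69}. It is known that a strength is determined
by its values at points when there are enough points
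\cite{Mog91,MU22}. What the lemma adds is that, on coherence spaces,
these values always assemble into a morphism.

\begin{rem}
Vectors denote finite tuples, on which operations and relations act
componentwise. Composition is written by juxtaposition. Associativity,
unit and exchange isomorphisms are left implicit.
\end{rem}

\section{Coherence spaces}\label{sec:coh}

\subsection{Coherence spaces as a model of $\LL$}\label{sec:LL}

A \emph{coherence space} $E$ is an at most countable set $|E|$ of
tokens, its \emph{web}, with a reflexive symmetric relation $\coh$. Its
\emph{cliques}, the sets of pairwise coherent tokens, form the poset
$\Cl(E)$. Two cliques are \emph{compatible} if their union is a clique.
The dual $E^\perp$ has the same web and the complementary relation on
distinct tokens. So a clique of $E$ and a clique of $E^\perp$ share at
most one token.

The space $E\otimes E'$ is the product of the webs with componentwise
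coherence, and its unit $1$ has one token $*$. The space $E\with E'$
is their disjoint union, tokens of different sides being coherent. Its
cliques are written $x\with x'$, and its unit $\top$ has an empty web.
The tokens of $\oc E$ are the finite cliques of $E$, coherent when
compatible. For $x\in\Cl(E)$, the finite subsets of $x$ form a clique
$x^!$ of $\oc E$. The connectives $\parr,\bot,\oplus,0,\wn$ are the De
Morgan duals of these, and $E\multimap E'=E^\perp\parr E'$.

The category $\Coh$ has $\Coh(E,E')=\Cl(E\multimap E')$, with
relational composition. Thus a relation $f$ is a morphism when, for
$(a,b),(a',b')\in f$ with $a\coh a'$, we have $b\coh b'$, and $b=b'$
only if $a=a'$. We write $fx$ for the image of a clique and
$f^\perp:E'^\perp\to E^\perp$ for the transpose. The functors $\otimes$
and $\with$ act componentwise, and $\oc f$ relates the tokens
$\{a_1,\dots,a_k\}$ and $\{b_1,\dots,b_k\}$ when all $(a_i,b_i)\in f$.
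We have
\begin{equation}\label{eq:act}
(f\otimes g)(x\times y)=fx\times gy,\qquad
(f\with g)(x\with y)=fx\with gy,\qquad
(\oc f)\,x^!=(fx)^!.
\end{equation}

A function of one or several cliques is \emph{stable} if it is Scott
continuous and preserves the intersection of two compatible arguments.
Stable functions compose. We use the following classical
facts~\cite{Gir87,GLT89,Mel09}.
\begin{itemize}
\item[(C1)] $\Coh$ is a Seely category. In particular the rules of
$\LL$ are interpreted by operations on cliques, and each cut
elimination step of $\LL$ is an identity between these operations,
valid for arbitrary cliques as premises.
\item[(C2)] For $t:\oc Y_1\otimes\dots\otimes\oc Y_k\to E$ put
$t\at{\vec y}=t\,(y_1^!\times\dots\times y_k^!)$. This defines a
bijection between such morphisms $t$ and stable functions
$\Cl(Y_1)\times\dots\times\Cl(Y_k)\to\Cl(E)$.
\end{itemize}

Composition is itself stable. It is clearly continuous, and if
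$f,f':E\to E'$ are compatible and $g,g':E'\to E''$ are compatible, then
\begin{equation}\label{eq:comp}
(g\cap g')(f\cap f')=gf\cap g'f'.
\end{equation}
Indeed, fix $a$ and $c$. The $b$ with $(a,b)\in f\cup f'$ form a clique
of $E'$, and those with $(b,c)\in g\cup g'$ form a clique of
$E'^\perp$. So if $(a,c)\in gf\cap g'f'$, the two intermediate tokens
are equal.

\subsection{Variable spaces are stable}

Write $E\subseteq E'$ if $|E|\subseteq|E'|$ and $E$ has the induced
coherence. The diagonal of $|E|$ is then both a morphism
$\eta^+:E\to E'$ and a morphism $\eta^-:E'\to E$.

\begin{defi}
An $n$-ary \emph{variable space} is a functor $\bF:\Coh^n\to\Coh$ which
is Scott continuous on hom-sets and preserves inclusions: if
$\vec E\subseteq\vec E'$ then $\bF(\vec E)\subseteq\bF(\vec E')$ and
$\bF(\vec\eta^{\,\pm})=\eta^\pm$.
\end{defi}

Such a functor preserves countable directed unions of spaces: apply it
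to $\Id=\bigcup_i\eta_i^+\eta_i^-$. Projections, constants, $\otimes$,
$\with$ and $\oc$ are variable spaces, by inspection. Variable spaces
are closed under composition and under the duality given by
$\bF^\perp(\vec E)=\bF(\vec E^\perp)^\perp$ and
$\bF^\perp(\vec f)=\bF(\vec f^\perp)^\perp$.

\begin{lem}\label{lem:stable}
If a functor $\bF:\Coh^n\to\Coh$ is monotone on hom-sets, then
$\bF(\vec f\cap\vec g)=\bF(\vec f)\cap\bF(\vec g)$ for all compatible
$\vec f,\vec g$. Hence variable spaces are stable on hom-sets.
\end{lem}

\begin{proof}
We write the proof for $n=1$; in general the same factorization is made
in each component. Let $f,g\subseteq h$, where $h:E\to E'$. Make the
set $h$ into a coherence space $D$ by declaring $(a,b)\coh(a',b')$ iff
$a\coh a'$. Put
\[
p=\{(a,(a,b))\mid(a,b)\in h\},\qquad q=\{((a,b),b)\mid(a,b)\in h\}.
\]
Then $p$ is a morphism $E\to D$ by the definition of $D$, and $q$ is a
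morphism $D\to E'$ because $h$ is one. Each $k\subseteq h$ equals
$q\,e_k\,p$, where $e_k\subseteq\Id_D$ is the diagonal of $k$.

By monotonicity $\bF(e_f)$ and $\bF(e_g)$ are subsets of the identity.
On such subsets composition is intersection, so
$\bF(e_{f\cap g})=\bF(e_fe_g)=\bF(e_f)\cap\bF(e_g)$.
By~\eqref{eq:comp},
\[
\bF(f\cap g)=\bF(q)\,\bigl(\bF(e_f)\cap\bF(e_g)\bigr)\,\bF(p)
=\bF(f)\cap\bF(g).\qedhere
\]
\end{proof}

\subsection{The fixed point of a variable space}

Let $\bF$ be a unary variable space. The spaces $\bF^k(\emptyset)$ form
an increasing chain. Their union $\sigma\bF$ satisfies
$\bF(\sigma\bF)=\sigma\bF$, and
$\sigma(\bF^\perp)=(\sigma\bF)^\perp$.

\begin{lem}\label{lem:rec}
For each $\alpha:\bF(E)\to E$, the equation $h=\alpha\,\bF(h)$ has
exactly one solution $\rec(\alpha):\sigma\bF\to E$, and the function
$\rec$ is stable. Dually, for each $\gamma:E\to\bF(E)$, the equation
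$h=\bF(h)\,\gamma$ has exactly one solution $E\to\sigma\bF$.
\end{lem}

\begin{proof}
Put $h_0=\emptyset$ and $h_{k+1}=\alpha\,\bF(h_k)$. This sequence
increases, and its union is a solution by continuity. Let
$e_k\subseteq\Id_{\sigma\bF}$ be the diagonal of $|\bF^k(\emptyset)|$,
so that $e_0=\emptyset$, $e_{k+1}=\bF(e_k)$ and $\bigcup_ke_k=\Id$. Any
solution $h$ satisfies $h\,e_{k+1}=\alpha\,\bF(h\,e_k)$. Hence
$h\,e_k=h_k$ for all $k$, and $h=\bigcup_kh_k$.

Each $h_k$ is continuous in $\alpha$, hence so is $\rec$. If $\alpha$
and $\alpha'$ are compatible, then so are $h=\rec(\alpha)$ and
$h'=\rec(\alpha')$, by monotonicity. Lemma~\ref{lem:stable}
and~\eqref{eq:comp} give
\[
(\alpha\cap\alpha')\,\bF(h\cap h')
=\alpha\,\bF(h)\cap\alpha'\,\bF(h')=h\cap h',
\]
so $\rec(\alpha\cap\alpha')=h\cap h'$ by uniqueness. For the dual
statement, transpose and use $\bF^\perp$.
\end{proof}

Now let $\bF$ be $(n+1)$-ary. Put
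$\sigma\bF(\vec E)=\sigma(\bF(\vec E,-))$. For
$\vec f:\vec E\to\vec E'$, the morphism $\bF(\vec f,\Id)$ makes
$\sigma\bF(\vec E')$ an algebra of $\bF(\vec E,-)$, and we put
\begin{equation}\label{eq:map}
\sigma\bF(\vec f)=\rec(\bF(\vec f,\Id)),
\quad\text{the unique $h$ such that }h=\bF(\vec f,h).
\end{equation}

\begin{prop}\label{prop:sigma}
$\sigma\bF$ is a variable space, and
$\sigma(\bF^\perp)=(\sigma\bF)^\perp$.
\end{prop}

\begin{proof}
Continuity follows from that of $\bF$ and $\rec$. If
$\vec E\subseteq\vec E'$, the two chains are included in each other
term by term, so $\sigma\bF(\vec E)\subseteq\sigma\bF(\vec E')$. The
rest is uniqueness in~\eqref{eq:map}. The morphisms $\Id$,
$\sigma\bF(\vec g)\,\sigma\bF(\vec f)$ and $\eta^\pm$ solve the
equations for $\vec\Id$, $\vec g\vec f$ and $\vec\eta^{\,\pm}$
respectively, and $\sigma\bF(\vec f^\perp)^\perp$ solves
$h=\bF^\perp(\vec f,h)$.
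\end{proof}

\section{Coherence spaces with totality}\label{sec:tot}

For $\cA\subseteq\Cl(E)$, let $\cA^\perp$ be the set of cliques of
$E^\perp$ which meet every member of $\cA$. A \emph{candidate} on $E$
is a set $\cT\subseteq\Cl(E)$ with $\cT=\cT^{\perp\perp}$, or
equivalently any orthogonal. We say that $\cA$ \emph{generates}
$\cA^{\perp\perp}$. Candidates are closed under intersections, so they
form a complete lattice, and $(-)^\perp$ reverses its order.

A \emph{coherence space with totality} $X=(\underline X,\T X)$ is a
coherence space with a candidate, whose members are called
\emph{total}. Its dual is $(\underline X^\perp,(\T X)^\perp)$. The
morphisms of $\CohT$ are the \emph{total maps}, the morphisms of $\Coh$
which send total cliques to total cliques.

The clique $fx$ meets $y'$ iff $x$ meets $f^\perp y'$. Hence $f$ is
total iff $f^\perp$ is. Hence also the inverse image of a candidate is
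a candidate:
\begin{equation}\label{eq:inv}
\{x\mid fx\in\cT\}=\{f^\perp y'\mid y'\in\cT^\perp\}^\perp.
\end{equation}
In particular, totality of a map can be checked on generators.

\subsection{The connectives of $\LL$}

With $x$ ranging over $\T X$ and $y$ over $\T Y$, put
$\T1=\{\{*\}\}$, $\T\top=\{\emptyset\}$ and
\[
\T(X\otimes Y)=\{x\times y\}^{\perp\perp},\qquad
\T(X\with Y)=\{x\with y\},\qquad
\T(\oc X)=\{x^!\}^{\perp\perp}.
\]
The middle set is a candidate by~\eqref{eq:inv} applied to the two
projections. The other connectives are defined by duality. The
injections into $X\oplus Y$ are total, being transposes of projections.

\begin{lem}\label{lem:test}
If $\cA_i$ generates $\T X_i$ for each $i$, then the products
$x_1\times\dots\times x_k$ with $x_i\in\cA_i$ generate
$\T(X_1\otimes\dots\otimes X_k)$.
\end{lem}

\begin{proof}
By induction it suffices to treat $k=2$. A clique $z$ of
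$(X_1\otimes X_2)^\perp$, seen as a morphism
$\underline X_2\to\underline X_1^\perp$, meets $x_1\times x_2$ iff
$x_1$ meets $z\,x_2$. So the orthogonal of the set of products does not
change when $\cA_1$ is replaced by $\cA_1^{\perp\perp}$. The same then
holds for $\cA_2$.
\end{proof}

Thus a clique of $X_1\parr\dots\parr X_k$ is total iff it meets every
product of generators of the $X_i^\perp$. Equivalently, having chosen
some positions, it is total iff cutting it with generators in these
positions always leaves a total clique. In particular the total cliques
of $X\multimap Y$ are the total maps.

\subsection{Variable spaces with totality and their fixed points}

\begin{defi}
An $n$-ary \emph{variable space with totality} $\bX$ consists of a
variable space $\bF$, its \emph{carrier}, and for each
$\vec X\in\CohT^n$ of an object $\bX(\vec X)$ of $\CohT$ with
underlying space $\bF(\underline{\vec X})$, such that
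$\bF(\vec f):\bX(\vec X)\to\bX(\vec X')$ is total whenever
$\vec f:\vec X\to\vec X'$ is total.
\end{defi}

Projections and constants are examples, and so are $\otimes$, $\with$
and $\oc$ by~\eqref{eq:act}. The class is closed under composition and
duality.

\begin{thm}\label{th:fix}
Let $\bX$ be an $(n+1)$-ary variable space with totality, with carrier
$\bF$. There is a unique variable space with totality $\mu\bX$ with
carrier $\sigma\bF$ such that, for all $\vec X$, we have
$\bX(\vec X,\mu\bX(\vec X))=\mu\bX(\vec X)$ and $(\mu\bX(\vec X),\Id)$
is an initial algebra of $\bX(\vec X,-)$ in $\CohT$. Dually,
$\nu\bX=(\mu(\bX^\perp))^\perp$ is the unique one with the same carrier
which gives final coalgebras in this way.
\end{thm}

\begin{proof}
Fix $\vec X$ and let $S=\sigma\bF(\underline{\vec X})$. For a candidate
$\cT$ on $S$, let $\Theta(\cT)$ be the totality of
$\bX(\vec X,(S,\cT))$, which is again a candidate on $S$. The inclusion
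$\cT\subseteq\cT'$ says that $\Id:(S,\cT)\to(S,\cT')$ is total, so
$\Theta$ is monotone. By the Knaster--Tarski theorem~\cite{Tar55},
$\Theta$ has a least fixed point, which is contained in every $\cT$
with $\Theta(\cT)\subseteq\cT$. Let $\mu\bX(\vec X)$ be $S$ with this
candidate.

Let $\alpha:\bX(\vec X,Y)\to Y$ be total and let $h=\rec(\alpha)$. The
set $\cT=\{z\mid hz\in\T Y\}$ is a candidate by~\eqref{eq:inv}. Since
$h$ is total on $(S,\cT)$, the map $\alpha\,\bF(\Id,h)$ is total on
$(S,\Theta(\cT))$. But this map is $h$, so $\Theta(\cT)\subseteq\cT$.
Therefore $h$ is total on $\mu\bX(\vec X)$. By Lemma~\ref{lem:rec} it
is the only algebra morphism, which proves initiality.

If $\vec f$ is total then so is the algebra $\bF(\vec f,\Id)$, and
hence so is $\sigma\bF(\vec f)$ by~\eqref{eq:map}. Thus $\mu\bX$ is a
variable space with totality. If two candidates on $S$ both give
initial algebras, the algebra morphisms between them solve
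$h=\bF(\Id,h)$. So they are the identity, and the candidates are equal.
The statement on $\nu\bX$ follows by transposition and
Proposition~\ref{prop:sigma}. Its totality is the greatest fixed point
of $\Theta$.
\end{proof}

\section{$\MULL$ and its interpretation}\label{sec:mull}

Formulas are built from variables by the units and connectives of $\LL$
and the binders $\mu\zeta$ and $\nu\zeta$. Negation is given by the De
Morgan laws, with $\zeta^\perp=\zeta$ and
$(\mu\zeta F)^\perp=\nu\zeta F^\perp$. We write $F[A]$ for
$F[A/\zeta]$, so that $F[A]^\perp=F^\perp[A^\perp]$. Sequents consist
of closed formulas. The rules are those of one-sided $\LL$ and
\[
\frac{\vdash\Gamma,F[\mu\zeta F]}{\vdash\Gamma,\mu\zeta F}\,
(\mu\text{-fold})
\quad
\frac{\vdash\Gamma,F[\nu\zeta F]}{\vdash\Gamma,\nu\zeta F}\,
(\nu\text{-fold})
\quad
\frac{\vdash\Delta,A^\perp\quad\vdash\wn\Gamma,F[A]^\perp,A}
{\vdash\Delta,\wn\Gamma,(\mu\zeta F)^\perp}\,(\nu\text{-rec}).
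\]
The last one is Park's rule of~\cite{EJ19}, with $F$ and $A$ renamed to
their duals. When its right premise is $\rho$ and its left premise is
an axiom, we get a proof $\mathsf{it}(\rho)$ of
$\vdash\wn\Gamma,(\mu\zeta F)^\perp,A$.

\subsection{Functoriality of formulas and cut elimination}

Let $\tau$ prove $\vdash\wn\Gamma,A^\perp,B$. Let $F$ have its free
variables among $\zeta,\vec\xi$, and let $\vec C$ be closed formulas to
be substituted for $\vec\xi$. The proof $F[\tau,\vec C]$ of
$\vdash\wn\Gamma,F[A,\vec C]^\perp,F[B,\vec C]$ is defined by induction
on the size of $F$~\cite{Bae12,EJ19}.
\begin{itemize}
\item For $F=\zeta$ it is $\tau$. For another variable or a unit it is
an axiom followed by weakenings.
\item For $G\otimes H$, apply $\otimes$ to $G[\tau,\vec C]$ and
$H[\tau,\vec C]$, then $\parr$, then contractions on $\wn\Gamma$. For
$G\with H$, apply one $\oplus$ rule to each of them, then $\with$. For
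$\oc G$, apply dereliction and promotion to $G[\tau,\vec C]$.
\item For $\mu\xi G$, let $M=F[B,\vec C]$. Applying ($\mu$-fold) to
$G[\tau,\vec C,M]$ gives a proof $\rho$ of
$\vdash\wn\Gamma,G[A,\vec C,M]^\perp,M$. Take $\mathsf{it}(\rho)$.
\item If $F$ starts with $\parr$, $\oplus$, $\wn$ or $\nu$, take
$F^\perp[\tau,\vec C^\perp]$, reading $\tau$ as a proof of
$\vdash\wn\Gamma,(B^\perp)^\perp,A^\perp$.
\end{itemize}

Reduction consists of the steps of $\LL$ and the following ones,
performed anywhere in a proof.
\begin{itemize}
\item[(R1)] A cut between ($\mu$-fold) and ($\nu$-fold) becomes a cut
between their premises.
\item[(R2)] Consider a cut between ($\mu$-fold), with premise $\pi$,
and ($\nu$-rec), with left and right premises $\lambda$ and $\rho$. It
becomes the proof which cuts $\pi$ with $F[\mathsf{it}(\rho)]$, cuts
the result with $\rho$, contracts the two copies of $\wn\Gamma$, and
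cuts with $\lambda$.
\item[(R3)] A cut on a side formula moves above a fold, or into the
left premise of ($\nu$-rec) if the formula is in $\Delta$. A cut
between a promotion and a formula of the context $\wn\Gamma$ of
($\nu$-rec) moves into the right premise.
\end{itemize}
The commutations (R3) are left implicit in~\cite{EJ19}.

\subsection{Interpreting formulas and proofs}

By Section~\ref{sec:tot}, a formula $F$ with free variables in a list
of length $n$ denotes an $n$-ary variable space with totality $\sem F$.
We use the same notation for its carrier. By induction on formulas,
$\sem{F^\perp}=\sem F^\perp$ and substitution is interpreted by
composition. For the binders, note that $\sigma\bF(\vec E)$,
$\sigma\bF(\vec f)$ and $\Theta$ depend only on $\bF(\vec E,-)$,
$\bF(\vec f,-)$ and $\bX(\vec X,-)$ respectively. Consequently a fixed
point formula and its unfolding denote the same object. A sequent
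denotes the $\parr$ of its formulas.

A \emph{point} of $\wn\Gamma=\wn C_1,\dots,\wn C_k$ is a tuple
$\vec y$ of cliques $y_i$ of $\sem{C_i}^\perp$. It is total if all
$y_i$ are. By (C2), a clique $t$ of $\sem{\wn\Gamma,\Delta}$ is the
same thing as a stable family of cliques $t\at{\vec y}$ of
$\sem\Delta$. The value $t\at{\vec y}$ is obtained by cutting $t$ with
the promotions $y_i^!$, so (C1) tells us how to compute it:
\begin{itemize}
\item[(P)] Evaluation commutes with $\LL$ rules acting on other
formulas, promotion included. A weakening discards $y_i$, a contraction
passes it to both copies, and a dereliction cuts its premise with
$y_i$. If the whole context of a promotion with premise $t$ is
evaluated, the result is $t\at{\vec y}^!$.
\end{itemize}

We now interpret proofs by cliques. The rules of $\LL$ are interpreted
as in (C1), and the two folds do nothing. For $\rho$ proving
$\vdash\wn\Gamma,F[A]^\perp,A$, each $\sem\rho\at{\vec y}$ is an
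algebra $\sem F(\sem A)\to\sem A$. Define $\sem{\mathsf{it}(\rho)}$ by
\begin{equation}\label{eq:it}
\sem{\mathsf{it}(\rho)}\at{\vec y}=\rec(\sem\rho\at{\vec y}).
\end{equation}
The right-hand side is stable in $\vec y$ by Lemma~\ref{lem:rec}, so
this does define a clique. A general instance of ($\nu$-rec) denotes
the cut of this clique with the interpretation of the left premise.

\begin{lem}\label{lem:funct}
For every point $\vec y$ we have
$\sem{F[\tau,\vec C]}\at{\vec y}=\sem F(\sem\tau\at{\vec y},\vec\Id)$.
\end{lem}

\begin{proof}
Follow the definition of $F[\tau,\vec C]$, with
$f=\sem\tau\at{\vec y}$. Variables and units give $f$ or $\Id$. For
$\otimes$, $\with$ and $\oc$, by (P) the same rules are applied without
context to the values at $\vec y$, and they then compute the action of
these functors on morphisms. For $\mu\xi G$, the induction hypothesis
gives $\sem\rho\at{\vec y}=\sem G(f,\vec\Id,\Id_{\sem M})$. So the
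claim is~\eqref{eq:it} combined with~\eqref{eq:map}. The remaining
cases are transposes of these.
\end{proof}

\begin{thm}\label{th:sound}
For every proof $\pi$ of $\vdash\Gamma$, the clique $\sem\pi$ is total
in $\sem\Gamma$. If $\pi$ reduces to $\pi'$, then $\sem\pi=\sem{\pi'}$.
\end{thm}

\begin{proof}
\emph{Totality} is proved by induction on $\pi$. By
Lemma~\ref{lem:test} we may cut the side formulas with total cliques,
and for a formula $\wn C$ it suffices to use the cliques $y^!$ with $y$
total.

The axiom is the identity. The premises of a cut yield total cliques of
dual objects, and these meet. The rules for $1,\top,\otimes,\with,
\oplus$ yield $\{*\}$, $\emptyset$, $x\times y$, $x\with y$ and an
injection of $x$, with $x,y$ total. The rules for $\bot$ and $\parr$
and the folds change neither the clique nor the totality. By (P),
testing a weakening, a contraction or a dereliction with $y^!$ amounts
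to testing its premise with nothing, with $y^!$ twice, or with $y$. At
a total point, a promotion has value $x^!$ with $x$ total. Finally, at
a total point $\sem\rho\at{\vec y}$ is a total algebra,
so~\eqref{eq:it} is total by Theorem~\ref{th:fix}. With the case of the
cut, this settles ($\nu$-rec).

\emph{Invariance.} The interpretation is compositional, so it suffices
to consider a step at the root. The steps of $\LL$ are covered by (C1).
The steps which concern only folds are trivial, and moving a cut into
the left premise of ($\nu$-rec) is associativity of cut. For the other
two steps we compare values at points, as (C2) allows.

Suppose that a promotion with premise $\theta$ and context
$\wn\Gamma'$ is cut against a formula of $\wn\Gamma$. Evaluate
$\wn\Gamma'$ at $\vec z$ and the rest of $\wn\Gamma$ at $\vec y$. Both
before and after the step, we get
$\rec(\sem\rho\at{\sem\theta\at{\vec z},\vec y})$ cut with the left
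premise.

For (R2), let $\vec y$ be a point of $\wn\Gamma$, and put
$\alpha=\sem\rho\at{\vec y}$ and $h=\rec(\alpha)$. Read $\sem\pi$ as a
morphism into $\sem{\mu\zeta F}$ and $\sem\lambda$ as a morphism out of
$\sem A$. The redex has value $\sem\lambda\,h\,\sem\pi$. By (P) and
Lemma~\ref{lem:funct}, the reduct has value
$\sem\lambda\,\alpha\,\sem F(h)\,\sem\pi$. These are equal since
$h=\alpha\,\sem F(h)$.
\end{proof}

\paragraph{Examples.}
The formulas $\mu\zeta\,\zeta$ and $\nu\zeta\,\zeta$ denote $0$ and
$\top$, which have the same web and different totalities. The carrier
of $\iota=\mu\zeta(1\oplus\zeta)$ is $(\mathbb N,=)$. The singletons
form a candidate $\{\mathbb N\}^\perp$ which is fixed by $\Theta$. So
every total clique of $\sem\iota$ is a singleton, and every proof of
$\vdash\iota$ denotes exactly one integer.

\section{Strong functors}\label{sec:str}

Let $\m^0:1\to\oc\top$ and $\m^2:\oc Y\otimes\oc Z\to\oc(Y\with Z)$ be
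the Seely isomorphisms, and let $\dig:\oc Y\to\oc\oc Y$ be digging. A
\emph{strength} for a variable space $\bF$ is a family
$s_Y:\oc Y\otimes\bF(\vec E)\to\bF(\oc Y\otimes\vec E)$ such that
\begin{align*}
s_{Y'}\,(\oc g\otimes\bF(\vec f))&=\bF(\oc g\otimes\vec f)\,s_Y
  \qquad(g:Y\to Y'),\tag{N}\\
s_\top\,(\m^0\otimes\Id)&=\bF(\m^0\otimes\vec\Id),\tag{U}\\
s_{Y\with Z}\,(\m^2\otimes\Id)
  &=\bF(\m^2\otimes\vec\Id)\,s_Y\,(\Id\otimes s_Z).\tag{M}
\end{align*}
A \emph{variable coherence space} (VCS) of~\cite{EJ19} is a variable
space with a strength. A VCS \emph{with totality} (VCST) is a variable
space with totality $\bX$ together with a \emph{total} strength, one
whose components $\oc Y\otimes\bX(\vec X)\to\bX(\oc Y\otimes\vec X)$
are all total. The later paper~\cite{EJ21} adds the law
\[
s_{\oc Y}\,(\dig\otimes\Id)=\bF(\dig\otimes\vec\Id)\,s_Y.\tag{D}
\]

\subsection{The canonical strength}

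For $y\in\Cl(Y)$, let $j_y:E\to\oc Y\otimes E$ be the morphism
$y^!\otimes\Id$, and use the same name for tuples of such morphisms.
By (C2), morphisms $t$ out of $\oc Y\otimes E$ correspond to stable
families $t\,j_y$.

\begin{prop}\label{prop:can}
Every variable space $\bF$ has exactly one strength satisfying
\textup{(D)}. It is given by $s_Y\,j_y=\bF(j_y)$, and it is total for
every $\bX$ with carrier $\bF$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:stable}, $\bF(j_y)$ is stable in $y$, so the formula
defines $s_Y$. Evaluated at points, the four laws are the images under
$\bF$ of the identities
\[
(\oc g\otimes f)\,j_y=j_{gy}\,f,\quad
\m^0\otimes\Id=j_\emptyset,\quad
(\m^2\otimes\Id)\,j_yj_z=j_{y\with z},\quad
(\dig\otimes\Id)\,j_y=j_{y^!}.
\]
If $y$ is total then so are $j_y$ and $\bF(j_y)$, so $s_Y$ is total by
Lemma~\ref{lem:test}. Conversely, a strength with (D) satisfies the
formula at $\emptyset\in\Cl(\top)$ by (U). It then satisfies it at
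$\emptyset^!\in\Cl(\oc\top)$ by (D), and at every $g\,\emptyset^!$ by
(N). As $\oc\top\simeq1$, every clique has this last form.
\end{proof}

The strengths which~\cite{EJ19} assigns to formulas are the canonical
ones. For projections, constants, $\otimes$, $\oplus$ and $\oc$ they
are made of distributivity, weakening, contraction, digging and
promotion, and the formula $s\,j_y=\bF(j_y)$ is read off from (P). It
clearly passes to composites. The strength of $\bF^\perp$ is defined
in~\cite{EJ19} as a transpose of $\bF(\mathsf{ev})\,s$. Its value at
$y$ is therefore $\bF(\mathsf{ev}\,j_y)^\perp=\bF(j_y^\perp)^\perp$, as
required. The strength $t$ of a fixed point is defined
by~\eqref{eq:t} below, which gives $t\,j_y=\bF(j_y,t\,j_y)$, that is,
$t\,j_y=\sigma\bF(j_y)$.

Proofs also receive the same interpretation. After gathering the
context into one $\oc Y$, Park's rule with premise
$\gamma:\oc Y\otimes E\to\bF(E)$ is interpreted in~\cite{EJ19} by the
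solution of
$g=\bF(g)\,s_Y\,(\Id\otimes\gamma)\,(\mathsf{contr}\otimes\Id)$.
Composing with $j_y$ gives $g\,j_y=\bF(g\,j_y)\,(\gamma\,j_y)$, which
is the transpose of~\eqref{eq:it}.

\subsection{Arbitrary strengths}

Without (D) there are other strengths, such as
$\oc\emptyset\otimes\Id$ for the identity functor. They never interpret
a formula, but the fixed point theorem of~\cite{EJ19} covers them, so
we treat them too.

\begin{prop}\label{prop:any}
Let $\bX$ be an $(n+1)$-ary VCST with carrier $\bF$ and strength $s$.
There is a unique family
$t_Y:\oc Y\otimes\sigma\bF(\vec E)\to\sigma\bF(\oc Y\otimes\vec E)$
such that
\begin{equation}\label{eq:t}
t_Y=\bF(\Id,t_Y)\,s_Y.
\end{equation}
It is a strength for $\sigma\bF$, and it is total for both $\mu\bX$
and $\nu\bX$.
\end{prop}

\begin{proof}
Any equation $h=\bF(\vec u,h)\,\gamma$, with $h$ valued in the fixed
point, has exactly one solution: apply Lemma~\ref{lem:rec} to the
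coalgebra $\bF(\vec u,\Id)\,\gamma$. This gives $t$. Each of the three
laws for $t$ reads $t\,v=\sigma\bF(\vec u)\,k$, with the following
data.
\[
\begin{array}{c|cccc}
&\vec u&v&k&\gamma\\\hline
\text{(N)}&\oc g\otimes\vec f&\oc g\otimes\sigma\bF(\vec f)&t_Y&s_Y\\
\text{(U)}&\m^0\otimes\vec\Id&\m^0\otimes\Id&\Id&\Id\\
\text{(M)}&\m^2\otimes\vec\Id&\m^2\otimes\Id&t_Y(\Id\otimes t_Z)
  &s_Y(\Id\otimes s_Z)
\end{array}
\]
In each row, the same law for $s$ gives
$s\,v=\bF(\vec u,v)\,\gamma$, using~\eqref{eq:map} in the first row.
Also $k=\bF(\Id,k)\,\gamma$ by~\eqref{eq:t}, using naturality of $s$ in
the last row. Hence $t\,v$ and $\sigma\bF(\vec u)\,k$ both solve
$h=\bF(\vec u,h)\,\gamma$, and they are equal.

For $\nu\bX$, the map $s_Y$ is a total coalgebra structure on
$\oc Y\otimes\nu\bX(\vec X)$, and $t_Y$ is its morphism to the final
coalgebra of $\bX(\oc Y\otimes\vec X,-)$. So $t_Y$ is total. For
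$\mu\bX$, take $S$ and $\Theta$ as in the proof of
Theorem~\ref{th:fix}. Let $\cT$ be the set of $z\in\Cl(S)$ such that
$t_Y(y^!\times z)$ is total in $\mu\bX(\oc Y\otimes\vec X)$ for all
total $y$. It is a candidate by~\eqref{eq:inv}, and $t_Y$ is total on
$\oc Y\otimes(S,\cT)$. By~\eqref{eq:t} and totality of $s$, it is then
total on $\oc Y\otimes(S,\Theta(\cT))$. So $\Theta(\cT)\subseteq\cT$,
and $t_Y$ is total on $\oc Y\otimes\mu\bX(\vec X)$.
\end{proof}

The pair $(\sigma\bF,t)$ is the fixed point VCS
of~\cite[\S3.3]{EJ19}. Theorem~\ref{th:fix} and
Proposition~\ref{prop:any} therefore give the theorem
of~\cite[\S4.2.2]{EJ19} as it is stated there. For every VCST $\bX$
there is a unique VCST over this VCS whose values, with the identity as
structure map, are the initial algebras of the functors
$\bX(\vec X,-)$. The same holds for final coalgebras.

\section{Conclusion}

In coherence spaces, the dependence of Park's rule on its context
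requires no structure beyond functoriality and continuity. The argument
uses two features of this model: composites have unique intermediate
tokens, and the set-based exponential has enough points. The relational
model of~\cite{EJ21} has neither, and we make no claim about it, nor
about general Seely categories.

\end{document}
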